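\documentclass[a4paper,10pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
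\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Stability of Branching Laws\\ for Holomorphic Discrete Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A branching law is stable if, after a fixed shift of the highest weight, its multiplicities depend only on the class of the highest weight modulo a lattice.
M. Kitagawa proved stability for a holomorphic discrete series representation restricted to a symmetric subgroup of holomorphic type.
He also identified the stable multiplicities with those of a compact centralizer in the lowest $K$-type.

We give a short proof of this theorem which needs neither the structure theory of spherical varieties nor finite generation of invariants.
The two multiplicities are written as finite sums over the weights of the lowest $K$-type, and after the shift the sums agree term by term.
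The proof also gives a formula for every multiplicity and an explicit shift.
\end{abstract}

\section{Introduction}

Consider a connected non-compact simple Lie group $G$ of Hermitian type whose center is finite.
Write $\theta$ for a Cartan involution, $K$ for its fixed point group and $\frakg=\frakk\oplus\frakp$ for the Cartan decomposition.
If an involution $\tau$ of $G$ commutes with $\theta$ and is the identity on the center of $\frakk$, then $G$ and $H:=(G^{\tau})_0$ form a \emph{holomorphic symmetric pair}.
We fix a maximal torus $T$ of $K\cap H$.

A holomorphic discrete series representation $\calH$ of $G$ restricts to a direct sum of highest weight representations of $H$.
Let $m^H_{\calH}(\lambda)$ be the multiplicity of the one with highest weight $\lambda\in\sqrt{-1}\frakt^*$.
T. Kobayashi \cite{Ko05,Ko08} proved that this function is bounded, and found a sufficient condition for it to be at most one.
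M. Kitagawa then determined it for large parameters in terms of the lowest $K$-type $\calH^{\frakp_+}$.
Our aim is a simpler proof of his result \cite[Theorem 1.1]{Ki14}, which reads as follows (see Theorem \ref{theorem:main}).

\begin{theorem}[Kitagawa]\label{theorem:intro}
Let $\fraka\subset\frakp^{-\tau}$ be the maximal abelian subspace attached to a positive system of $(\frakg_{\CC}^{\theta\tau},\frakt_{\CC})$ as in Section \ref{section:roots}, and put $L:=Z_{K\cap H}(\fraka)$.
There is a highest weight $\lambda_0$ of the $K\cap H$-module $\CC[\frakp_+^{-\tau}]$ such that
\begin{align*}
m^H_{\calH}(\lambda+\lambda_0)=m^L_{\calH^{\frakp_+}}(\lambda|_{Z_T(\fraka)})
\end{align*}
whenever $m^H_{\calH}(\lambda)\neq0$.
\end{theorem}

In \cite{Ki14}, the problem is first reduced to the $K\cap H$-module $\CC[\frakp_+^{-\tau}]\otimes\calH^{\frakp_+}$.
It is then solved by extending a theorem of F. Sat\=o \cite{Sa93} to modules over spherical varieties.
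Highest weight vectors are evaluated at a point of the open Borel orbit, and the evaluation map is shown to be bijective for large weights.
The uniform choice of $\lambda_0$ comes from the finiteness theorem of Had\v{z}iev and Grosshans.
The group $L$ comes from a theorem of Brion, Luna and Vust, and it is computed from Moore's description of the restricted roots and the Hua--Kostant--Schmid theorem.
This is the only earlier proof known to us.

We keep the first reduction and replace the rest by a count.
The highest weights of $\CC[\frakp_+^{-\tau}]$ form a monoid $\Lambda$, which generates a lattice $\Gamma$.
The $H$-multiplicity is a sum over $\Lambda$ and the $L$-multiplicity is a sum over $\Gamma$; see (\ref{equation:exact}) and (\ref{equation:L}).
The terms with index $\mu$ are equal as soon as certain powers of simple root vectors, with exponents growing with $\mu$, vanish on $\calH^{\frakp_+}$.
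Since $\calH^{\frakp_+}$ has finitely many weights, a single shift puts all the relevant indices in this range, for all $\lambda$ at once.

The tools are classical.
Lemma \ref{lemma:PRV} is the formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV67}, which builds on work of B. Kostant \cite{Kos59}.
It is well known that branching multiplicities for a Levi subgroup are tensor product multiplicities with one large factor (see e.g.\ \cite{BZ01}).
Kostant \cite{Kos04} used the presentation behind this formula to study how finite dimensional branching laws for symmetric pairs vary along spherical weights.
Tensoring the Hua--Kostant--Schmid decomposition with a finite dimensional module, as we do, was used to bound multiplicities by Kobayashi \cite{Ko08} and B. Schwarz \cite{Sc12}, and Schwarz computed the case of the tangent bundle exactly.
What we add is the observation that this method yields all of Theorem \ref{theorem:intro}, including the uniform shift and the possibly disconnected group $L$.

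Sections \ref{section:compact} and \ref{section:pairs} contain preliminaries.
The first reduction and the part of the Hua--Kostant--Schmid theorem that we need are both quoted in \cite{Ki14}; here we prove them too.
Thus the proof, completed in Section \ref{section:stability}, rests only on textbook Lie theory and the standard Facts \ref{fact:presentation} and \ref{fact:free}.
Section \ref{section:examples} gives an explicit $\lambda_0$.
The other results of \cite{Ki14}, on non-free modules over spherical varieties and on $\epsilon$-families, are not treated here.

\section{Preliminaries: Compact groups}\label{section:compact}

In this section, $U$ is any compact connected Lie group and $T$ is a maximal torus.
By a \emph{weight} we mean a character of $T$, regarded as an element of $\sqrt{-1}\frakt^*$.
Choose a positive system $\Delta_c^+$ for $U$, with simple roots $\Pi$, and let $\frakn\subset\fraku_{\CC}$ be the sum of the positive root spaces.
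For a root $\alpha$, we write $X_\alpha$ for a root vector and $\alpha^\vee\in\sqrt{-1}\frakt$ for the coroot.

Let $V_\mu$ be the irreducible representation with highest weight $\mu$.
For a locally finite representation $V$, let $V(\lambda)$ be the weight space of weight $\lambda$, and $\wt(V)$ the set of weights that occur.
The multiplicity of $V_\lambda$ in $V$ is $m^U_V(\lambda):=\dim V^{\frakn}(\lambda)$.
This number is zero if $\lambda$ is not dominant.

\subsection{Tensor products}

We recall the presentation of a finite dimensional irreducible module, in its lowest weight form.

\begin{fact}[{see \cite[Theorem 2.6]{Hu08}}]\label{fact:presentation}
A lowest weight vector $v$ of $V_\mu^*$ generates $V_\mu^*$ over $\calU(\frakn)$.
Its annihilator in $\calU(\frakn)$ is the left ideal generated by the elements $X_\alpha^{\mu(\alpha^\vee)+1}$ $(\alpha\in\Pi)$.
\end{fact}

\begin{lemma}[\cite{PRV67}]\label{lemma:PRV}
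For a finite dimensional representation $W$ of $U$ and any weight $\lambda$,
\begin{align*}
m^U_{V_\mu\otimes W}(\lambda)=\dim\{w\in W(\lambda-\mu): X_\alpha^{\mu(\alpha^\vee)+1}w=0\text{ for all }\alpha\in\Pi\}.
\end{align*}
\end{lemma}

\begin{proof}
We have $(V_\mu\otimes W)^{\frakn}=\Hom_{\frakn}(V_\mu^*,W)$.
By Fact \ref{fact:presentation}, $\varphi\mapsto\varphi(v)$ maps this space bijectively onto the common kernel of the operators $X_\alpha^{\mu(\alpha^\vee)+1}$ in $W$.
It shifts weights by the weight $-\mu$ of $v$.
\end{proof}

\subsection{The subgroup attached to a lattice}\label{section:lattice}

Given a group $\Gamma$ of weights, let $T_\Gamma\subset T$ be the common kernel of its elements.
The roots orthogonal to $\Gamma$ are the roots of a connected semisimple subgroup $U_\Gamma$ normalized by $T$.
Put
\begin{align*}
L_\Gamma:=T_\Gamma U_\Gamma,\qquad \frakn_\Gamma:=\bigoplus_{\alpha\in\Delta_c^+,\ \alpha\perp\Gamma}\CC X_\alpha.
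\end{align*}
The compact group $L_\Gamma$ may be disconnected, but it has a highest weight theory.

\begin{lemma}\label{lemma:highest}
If $E$ is an irreducible representation of $L_\Gamma$, then $E^{\frakn_\Gamma}$ is a line, and the character of $T_\Gamma$ on this line determines $E$.
\end{lemma}

\begin{proof}
Take a $T_\Gamma$-eigenvector $v\in E^{\frakn_\Gamma}$, with character $\chi$.
Since $T_\Gamma$ contains the maximal torus $T\cap U_\Gamma$ of $U_\Gamma$, the vector $v$ generates an irreducible $U_\Gamma$-module, which is determined by $\chi$.
For $t\in T_\Gamma$ and $u\in U_\Gamma$, we have $t(uv)=\chi(t)(tut^{-1})v$.
Hence this module is $T_\Gamma$-stable, so it equals $E$, and the action of $T_\Gamma$ is also determined by $\chi$.
\end{proof}

As in \cite{Ki14}, $m^{L_\Gamma}_W(\chi)$ denotes the multiplicity in $W$ of the irreducible representation labelled by $\chi$, and is zero if there is no such representation.
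By the lemma, it is the dimension of the $\chi$-eigenspace of $T_\Gamma$ in $W^{\frakn_\Gamma}$.
By duality for tori, two weights agree on $T_\Gamma$ exactly when their difference is in $\Gamma$.
Therefore, for a finite dimensional representation $W$ of $U$ and any weight $\lambda$,
\begin{align}
m^{L_\Gamma}_W(\lambda|_{T_\Gamma})=\sum_{\mu\in\Gamma}\dim W^{\frakn_\Gamma}(\lambda-\mu).\label{equation:L}
\end{align}

\section{Preliminaries: Holomorphic symmetric pairs}\label{section:pairs}

We return to the setting of the introduction, and take $U:=K\cap H$.
This is a maximal compact subgroup of $H$, so it is connected.
Let $Z$ be a central element of $\frakk_{\CC}$ such that $\ad(Z)$ has eigenvalues $1,0,-1$ on $\frakg_{\CC}$, with eigenspaces $\frakp_+,\frakk_{\CC},\frakp_-$.
Since $\tau(Z)=Z$, we have $Z\in\frakt_{\CC}$ and
\begin{align*}
\frakh_{\CC}=\frakp_+^{\tau}\oplus\fraku_{\CC}\oplus\frakp_-^{\tau},\qquad
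\frakg':=\frakg_{\CC}^{\theta\tau}=\frakp_+^{-\tau}\oplus\fraku_{\CC}\oplus\frakp_-^{-\tau}.
\end{align*}
Here the superscripts $\pm\tau$ denote the $\pm1$-eigenspaces of $\tau$.
Both Lie algebras are reductive, with Cartan subalgebra $\frakt_{\CC}$.
We abbreviate $\frakq:=\frakp_+^{-\tau}$, and write $\Psi$ for the set of roots of $\frakg'$ that occur in $\frakq$.
A bar denotes conjugation with respect to $\frakg$.

Fix any lexicographic order on $\sqrt{-1}\frakt^*$ in which $\Psi$ is positive.
It determines $\Delta_c^+$ and $\frakn$.
Highest weights for $H$ are taken with respect to $\frakn\oplus\frakp_+^{\tau}$.

\subsection{Reduction to the compact subgroup}

We use the letter $\calH$ also for the $(\frakg,K)$-module of the given holomorphic discrete series representation.

\begin{fact}[Harish-Chandra \cite{HC}]\label{fact:free}
The space $\calH^{\frakp_+}$ is an irreducible representation of $K$, and the action map $S(\frakp_-)\otimes\calH^{\frakp_+}\to\calH$ is bijective.
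\end{fact}

The next statement goes back to Jakobsen and Vergne \cite{JV79}; see also \cite{Ko08}.

\begin{proposition}\label{proposition:reduction}
Put $W:=\calH^{\frakp_+}$. Then $m^H_{\calH}(\lambda)=m^U_{\CC[\frakq]\otimes W}(\lambda)$ for all $\lambda$.
\end{proposition}

\begin{proof}
The eigenspaces of $Z$ in $\calH$ are the spaces $S^k(\frakp_-)\otimes W$.
They are finite dimensional and mutually orthogonal, and the eigenvalues are bounded above.
So every $Z$-stable subspace of $\calH$ has an orthogonal complement, and $\calH$ is an orthogonal sum of irreducible highest weight $(\frakh,U)$-modules.
As $K$-finite vectors are analytic, their closures decompose the unitary representation of $H$.

Each summand has exactly one line killed by $\frakn\oplus\frakp_+^\tau$.
Hence $m^H_{\calH}(\lambda)$ is the multiplicity of $V_\lambda$ in $\calH^{\frakp_+^\tau}$.
Since the adjoint of $X\in\frakg_{\CC}$ is $-\overline{X}$, we have isomorphisms of $U$-modules
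\begin{align*}
\calH^{\frakp_+^\tau}=(\frakp_-^\tau\calH)^\perp\simeq\calH/\frakp_-^\tau\calH\simeq S(\frakp_-^{-\tau})\otimes W\simeq\CC[\frakq]\otimes W,
\end{align*}
the last one given by the Killing form.
\end{proof}

\subsection{Strongly orthogonal roots and the centralizer}\label{section:roots}

A sum of two elements of $\Psi$ takes the value $2$ on $Z$, so it is not a root.
For elements of $\Psi$, strong orthogonality is therefore the same as orthogonality.
Let $\gamma_i$ be the least element of $\Psi$ orthogonal to $\gamma_1,\ldots,\gamma_{i-1}$, and continue until no such element is left.
This gives Harish-Chandra's sequence $\gamma_1,\ldots,\gamma_r$.
Put
\begin{align*}
\fraka:=\bigoplus_{i=1}^r\RR(X_{\gamma_i}+\overline{X_{\gamma_i}}),\qquad\Gamma:=\bigoplus_{i=1}^r\ZZ\gamma_i.
\end{align*}
We will use the following consequence of the definition:
\begin{align}
\text{if $\alpha\in\Delta_c^+$ is orthogonal to $\gamma_1,\ldots,\gamma_{i-1}$, then $\gamma_i-\alpha$ is not a root of $\frakg'$.}\label{equation:minimal}
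\end{align}
Indeed, such a root would lie in $\Psi$, be orthogonal to $\gamma_1,\ldots,\gamma_{i-1}$ and be smaller than $\gamma_i$.

\begin{lemma}\label{lemma:centralizer}
We have $Z_T(\fraka)=T_\Gamma$ and $Z_U(\fraka)=L_\Gamma$.
\end{lemma}

\begin{proof}
The group $U$ preserves $\frakp_\pm$ and commutes with the conjugation.
So an element of $U$ centralizes $\fraka$ if and only if it fixes every $X_{\gamma_i}$.
This proves the first equality.

If $\alpha\in\Delta_c^+$ is orthogonal to $\Gamma$, then $\gamma_i-\alpha$ is not a root by (\ref{equation:minimal}), and neither is its reflection $\gamma_i+\alpha$.
Hence $U_\Gamma\subset Z_U(\fraka)$.
On the other hand, $Z_U(\fraka)$ fixes each coroot $\gamma_i^\vee$, which is a multiple of $[X_{\gamma_i},\overline{X_{\gamma_i}}]$.
The centralizer of these coroots in $U$ is the centralizer of a torus, so it is connected \cite[Corollary 4.51]{Kn02}.
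Its roots are those orthogonal to $\Gamma$, so it equals $TU_\Gamma$.
Now $U_\Gamma\subset Z_U(\fraka)\subset TU_\Gamma$ gives $Z_U(\fraka)=Z_T(\fraka)U_\Gamma$.
\end{proof}

\subsection{The polynomial ring}

The following is a weak form of the Hua--Kostant--Schmid theorem \cite{Sch69}, and a reader who grants that theorem can go on to Section \ref{section:stability}.
The proof is Gaussian elimination, in the form familiar from Jordan algebras (cf.\ \cite[Chapter VI]{FK94}).

\begin{proposition}\label{proposition:scalar}
The $U$-module $\CC[\frakq]$ is multiplicity-free.
Its highest weights form a monoid $\Lambda$ which generates the group $\Gamma$.
\end{proposition}

\begin{proof}
The set $\Lambda$ is a monoid because $\CC[\frakq]^{\frakn}$ is a domain.
The other assertions involve only the reductive Lie algebra $\frakg'$, its grading by $Z$ and the order on its roots.
We prove them for all such data by induction on $r$.
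If $r=0$, then $\frakq=0$ and they are trivial.

Let $r>0$, and put $\gamma:=\gamma_1$ and $X:=X_\gamma$.
A subscript $j$ will denote the $j$-eigenspace of $\ad(\gamma^\vee)$.
The induction hypothesis applies to $\frakg'_0$, with $\frakq_0$, $\frakn_0$ and the sequence $\gamma_2,\ldots,\gamma_r$.

For $\alpha\in\Delta_c^+$, neither $\alpha-\gamma$ nor $\alpha+2\gamma$ is a root, by (\ref{equation:minimal}) and the grading.
So the $\gamma$-string through $\alpha$ is $\{\alpha\}$ or $\{\alpha,\alpha+\gamma\}$.
If $\beta\in\Psi\setminus\{\gamma\}$ is not orthogonal to $\gamma$, then $\beta-\gamma$ is a root, since $\beta+\gamma$ is not.
This root lies in $\Delta_c^+$ because $\beta>\gamma$, so $\beta$ is the top of a string of the second kind.
It follows that
\begin{align*}
\frakn=\frakn_0\oplus\frakn_{-1},\qquad\frakq=\CC X\oplus\frakq_1\oplus\frakq_0,
\end{align*}
that $\frakn_{-1}$ is abelian, and that $y\mapsto[y,X]$ is a bijection from $\frakn_{-1}$ to $\frakq_1$.

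Let $z\in\CC[\frakq]$ be the coordinate along $X$.
It has weight $-\gamma$, and it is $\frakn$-invariant because $\gamma$ is least in $\Psi$.
For $(y,c,x)\in\frakn_{-1}\times\CC^\times\times\frakq_0$, we have
\begin{align*}
e^{\ad(y)}(cX+x)=cX+c[y,X]+\Bigl(x+\frac{c}{2}[y,[y,X]]\Bigr).
\end{align*}
The three components on the right can be solved for $c$, $y$ and $x$ in turn.
So this formula is an isomorphism of varieties from $\frakn_{-1}\times\CC^\times\times\frakq_0$ onto $\{z\neq0\}$, under which $\exp(\frakn_{-1})$ acts by translation in $y$.
Restriction to $y=0$ thus identifies the $\frakn_{-1}$-invariants of $\CC[\frakq][z^{-1}]$ with $\CC[z^{\pm1}]\otimes\CC[\frakq_0]$, compatibly with $\frakt_{\CC}\oplus\frakn_0$.
Taking $\frakn_0$-invariants, we get
\begin{align*}
\CC[\frakq]^{\frakn}[z^{-1}]\simeq\CC[z^{\pm1}]\otimes\CC[\frakq_0]^{\frakn_0}.
\end{align*}
By induction and the linear independence of the $\gamma_i$, the weights on the right occur once and generate $\Gamma$.
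The weights on the left form the set $\Lambda+\ZZ\gamma$, which generates the same group as $\Lambda$ because $-\gamma\in\Lambda$.
\end{proof}

\section{Stability theorem}\label{section:stability}

\subsection{Stability for a monoid of highest weights}

Here $U$ is again an arbitrary compact connected Lie group.

\begin{theorem}\label{theorem:general}
Let $\Lambda$ be a monoid of dominant weights, $\Gamma$ the group it generates, and $W$ a finite dimensional representation of $U$.
Put $M:=\bigoplus_{\mu\in\Lambda}V_\mu\otimes W$.
\begin{enumerate}[i)]
\item For every weight $\lambda$, we have $m^U_M(\lambda)\leq m^{L_\Gamma}_W(\lambda|_{T_\Gamma})$.
\item If $m^U_M(\lambda)\neq0$, then $\lambda\in\Lambda+\wt(W)$.
\item There is a $\lambda_0\in\Lambda$ such that $m^U_M(\lambda+\lambda_0)=m^{L_\Gamma}_W(\lambda|_{T_\Gamma})$ for all $\lambda\in\Lambda+\wt(W)$.
\end{enumerate}
\end{theorem}

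\begin{proof}
Let $\Pi_0$ be the set of simple roots orthogonal to $\Gamma$, and $\Pi_1:=\Pi\setminus\Pi_0$.
As $\Gamma$ is generated by dominant weights, a positive root is orthogonal to $\Gamma$ exactly when it is a sum of elements of $\Pi_0$.
So the $X_\alpha$ with $\alpha\in\Pi_0$ generate $\frakn_\Gamma$.
For these $\alpha$ and for $\mu\in\Lambda$, the exponent in Lemma \ref{lemma:PRV} is $1$.
Summing over $\mu$, we obtain
\begin{align}
m^U_M(\lambda)=\sum_{\mu\in\Lambda}\dim\{w\in W^{\frakn_\Gamma}(\lambda-\mu):X_\alpha^{\mu(\alpha^\vee)+1}w=0\text{ for all }\alpha\in\Pi_1\}.\label{equation:exact}
\end{align}
This gives ii), and comparison with (\ref{equation:L}) gives i).

For iii), consider the finite set $D:=\Gamma\cap\{\nu'-\nu:\nu,\nu'\in\wt(W)\}$.
Choose $\mu_1,\mu_2\in\Lambda$ such that
\begin{align}
X_\alpha^{\mu_1(\alpha^\vee)+1}W=0\quad(\alpha\in\Pi_1),\qquad\mu_2+D\subset\Lambda.\label{equation:choice}
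\end{align}
To find $\mu_1$, pick for each $\alpha\in\Pi_1$ an element of $\Lambda$ that is positive on $\alpha^\vee$, and take a large multiple of their sum.
To find $\mu_2$, write each element of $D$ as $a-b$ with $a,b\in\Lambda$, and add up the $b$'s.
Put $\lambda_0:=\mu_1+\mu_2$.

Let $\lambda=\mu'+\nu'$ with $\mu'\in\Lambda$ and $\nu'\in\wt(W)$.
We compare the sums (\ref{equation:L}) and (\ref{equation:exact}) at the weight $\lambda+\lambda_0$.
An index $\mu\in\Gamma$ can contribute to either sum only if $\nu:=\lambda+\lambda_0-\mu$ lies in $\wt(W)$.
In that case $\nu'-\nu=\mu-\mu'-\lambda_0$ lies in $D$, and so
\begin{align*}
\mu=\mu_1+\mu'+(\mu_2+\nu'-\nu)\in\mu_1+\Lambda.
\end{align*}
Thus $\mu$ is an index of (\ref{equation:exact}), and $X_\alpha^{\mu(\alpha^\vee)+1}$ kills all of $W$ for $\alpha\in\Pi_1$.
The two sums therefore agree term by term.
Since $\lambda_0$ is trivial on $T_\Gamma$, this proves iii).
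\end{proof}

\subsection{Stability for holomorphic symmetric pairs}

We use the notation of Section \ref{section:pairs}, with $W=\calH^{\frakp_+}$ and $L=Z_{K\cap H}(\fraka)$.
Theorem \ref{theorem:intro} is the case $\mu=0$ of the next statement.

\begin{theorem}\label{theorem:main}
Let $\Lambda$ be the set of highest weights of $\CC[\frakp_+^{-\tau}]$.
There is a $\lambda_0\in\Lambda$ such that
\begin{align*}
m^H_{\calH}(\lambda+\lambda_0+\mu)=m^L_W(\lambda|_{Z_T(\fraka)})
\end{align*}
for all $\mu\in\Lambda$ and all $\lambda\in\Lambda+\wt(W)$.
The latter set contains every $\lambda$ with $m^H_{\calH}(\lambda)\neq0$.
\end{theorem}

\begin{proof}
By Propositions \ref{proposition:reduction} and \ref{proposition:scalar}, $m^H_{\calH}$ is the function $m^U_M$ of Theorem \ref{theorem:general}, with $\Gamma=\bigoplus_i\ZZ\gamma_i$.
By Lemma \ref{lemma:centralizer}, $L_\Gamma=L$ and $T_\Gamma=Z_T(\fraka)$.
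The formula is Theorem \ref{theorem:general} iii) at $\lambda+\mu$, because $\mu$ is trivial on $T_\Gamma$.
The last assertion is part ii).
\end{proof}

Kitagawa's criterion for multiplicity-freeness follows as well.

\begin{corollary}
The largest multiplicities in $\calH|_H$ and in $\calH^{\frakp_+}|_L$ are equal.
In particular, one restriction is multiplicity-free exactly when the other is.
\end{corollary}

\begin{proof}
Theorem \ref{theorem:general} i) gives one inequality.
Conversely, each constituent of $W|_L$ is labelled by $\nu|_{Z_T(\fraka)}$ for some $\nu\in\wt(W)$, and its multiplicity is $m^H_{\calH}(\nu+\lambda_0)$.
\end{proof}

\section{Examples of stable ranges}\label{section:examples}

\subsection{An explicit shift}

To write down $\lambda_0$, we quote the full Hua--Kostant--Schmid theorem, applied to each simple ideal of $\frakg'$.
Put $\omega_k:=-\sum_i\gamma_i$, where the sum is over those $i\leq k$ for which $\gamma_i$ and $\gamma_k$ are roots of the same simple ideal.

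\begin{fact}[\cite{Sch69}]\label{fact:HKS}
We have $\Lambda=\ZZ_{\geq0}\,\omega_1+\cdots+\ZZ_{\geq0}\,\omega_r$.
\end{fact}

\begin{proposition}
Let $d$ be an integer such that $|(\nu-\nu')(\beta^\vee)|\leq2d$ for all $\nu,\nu'\in\wt(W)$ and $\beta\in\Pi\cup\{\gamma_1,\ldots,\gamma_r\}$.
Then Theorem \ref{theorem:main} holds with $\lambda_0=3d(\omega_1+\cdots+\omega_r)$.
\end{proposition}

\begin{proof}
Put $\delta:=\omega_1+\cdots+\omega_r$.
We check (\ref{equation:choice}) for $\mu_1=d\delta$ and $\mu_2=2d\delta$.
For $\alpha\in\Pi_1$, we have $\delta(\alpha^\vee)\geq1$.
Also $X_\alpha^{d+1}W=0$, since this operator raises the eigenvalue of $\alpha^\vee$ by $2d+2$.
If $-\sum_ic_i\gamma_i\in D$, evaluation at $\gamma_i^\vee$ gives $|c_i|\leq d$.
The coordinates of this element in the basis $\omega_1,\ldots,\omega_r$ have the form $c_k$ or $c_k-c_l$, so they are at least $-2d$.
\end{proof}

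\subsection{A case of rank two}

In a concrete case, (\ref{equation:exact}) also shows how the multiplicities reach their stable values.

\begin{example}
Let $G=\mathrm{Sp}(2,\RR)$ and $H=K=\mathrm{U}(2)$.
In the usual coordinates, $\gamma_1=(0,2)$, $\gamma_2=(2,0)$ and $L=\{\pm1\}^2$, and the only simple root of $K$ is $\alpha=(1,-1)$.
Suppose that $W$ has highest weight $(a,b)$, and put $n:=a-b$.
Then $W$ has a basis $w_0,\ldots,w_n$, where $w_j$ has weight $(a-j,b+j)$, and $X_\alpha^{k+1}w_j=0$ exactly when $k\geq j$.
For $p+q\equiv a+b\pmod 2$, formula (\ref{equation:exact}) becomes
\begin{align*}
m^K_{\calH}(p,q)=\#\{j\in a-p+2\ZZ:\max(0,n-p+q)\leq j\leq\min(n,a-p)\}.
\end{align*}
If $p\leq b$ and $p-q\geq n$, the range is just $0\leq j\leq n$.
The count is then the multiplicity in $W$ of the character $(s,t)\mapsto s^pt^q$ of $L$.
\end{example}

\end{document}
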